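# Strict Monotonicity in the Dimension of the Critical Covered Volume in Continuum Percolation

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper studies how the percolation threshold of a Poisson network depends on the dimension. When equal balls are centered at the points of a Poisson process in $\mathbb R^d$, an unbounded cluster appears once the covered fraction of space exceeds a critical value. Simulations indicate that this value decreases with $d$, but the available asymptotic results confirm the decrease only beyond an unspecified dimension. We prove that it is strictly decreasing for every $d$, for Euclidean balls, for parallel cubes, and for all $\ell_p$ balls with $2\le p\le\infty$. For $d\le14$, the proof couples the cluster explorations in consecutive dimensions. For larger $d$, it rests on a bound which holds for every shape: in dimension 16 or more, the critical mean degree of any bounded symmetric connection region is less than 2.

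## I. Introduction

In the random network of Gilbert [1], the nodes form a homogeneous Poisson point process (HPPP), and two nodes are linked when the equal balls centered at them intersect. Its phase transition is commonly measured by the *critical covered volume* $\phi_c$, the fraction of space covered by the balls at the percolation threshold [2]. Since $\phi_c$ does not depend on the radius, its values in different dimensions can be compared.

The question considered here is whether $\phi_c$ strictly decreases with the dimension. On the lattice, the corresponding weak inequality follows from $\mathbb Z^d\subset\mathbb Z^{d+1}$. That argument is not available in the continuum, because a hyperplane section of the $(d+1)$-dimensional model consists of balls with random radii.

In [3] and [4], Torquato and Jiao studied the effect of dimensionality for balls and parallel cubes. Their numerical thresholds decrease in all the simulated dimensions. In [5], Penrose proved that the critical mean degree of the ball tends to 1 as $d\to\infty$. In [6], Gouéré and Labéy treated convex grains in the same limit, and in [7], Dickson and Heydenreich derived further terms of the high-dimensional expansion. In [8], Gouéré and Marchand showed that constant radii do not minimize $\phi_c$ in high dimensions. It is worth noting that the limits in [5]–[7] imply the decrease of $\phi_c$ for all sufficiently large $d$, but do not identify where this range begins. To the best of our knowledge, no proof covering all dimensions has been given.

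Our contributions are the following.

- We prove that $\phi_c$ is strictly decreasing in $d$ for all $\ell_p$ balls with $2\le p\le\infty$ (Theorem 5.1). For $d\ge15$, the inequality holds even between two unrelated symmetric convex grains in dimensions $d$ and $d+1$.
- We derive an explicit inequality between the critical degrees in consecutive dimensions (Theorem 3.1). For cubes, it shows that the critical degree itself is non-increasing.
- We prove that in every dimension $n\ge16$, the critical degree of every bounded symmetric connection region lies in $[1,2)$ (Theorem 4.1).

The coupling behind Theorem 3.1 is a continuum form of the lifting argument of Benjamini and Schramm [9]. Theorem 4.1 uses the second moment method for oriented paths, which goes back to Kesten and to Cox and Durrett [10], in the likelihood ratio form of [11]. Oriented paths use only half of the neighbors of a node and therefore cannot give a bound below 2. We allow short backward steps, as in the backbend percolation of Roy, Sarkar and White [12], arrange them into bridges in the sense of Kesten [13], and shortcut the path to control the order of its self-overlaps.

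The paper proceeds as follows. Section II gives the model. Sections III and IV establish the two bounds on the critical degree, and Section V combines them. Section VI lists the numerical constants, and Section VII concludes. Table I collects the main symbols.

**Table I. Symbol Notation**

| Symbol | Meaning |
|---|---|
| $\Phi$, $\lambda$ | HPPP and its density |
| $S$, $v$ | Connection region and its volume |
| $\mu=\lambda v$, $\mu_c$ | Mean degree, critical degree |
| $\phi_c$ | Critical covered volume |
| $B_p^d$ | Unit ball of the $\ell_p$ norm on $\mathbb R^d$ |
| $z(x)$ | Height (first coordinate) of $x$ |

## II. Model and Metric

### A. System Model

A *connection region* is a bounded Borel set $S\subset\mathbb R^d$ with $S=-S$ and volume $v=|S|>0$. Let $\Phi$ be an HPPP with density $\lambda$. Two points $x,y$ of $\Phi\cup\{0\}$ are *adjacent* if $x-y\in S$. The network *percolates* if the connected component of the origin is infinite with positive probability. We write $\lambda_c(S)$ for the infimum of the densities at which it percolates.

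When $S$ is a convex body, $x$ and $y$ are adjacent exactly when the grains $x+\frac12S$ and $y+\frac12S$ intersect. In this case $\lambda_c(S)$ is finite for $d\ge2$ and infinite for $d=1$ [2].

### B. Performance Metric

**Critical Degree:** This is $\mu_c(S)=\lambda_c(S)|S|$, which is invariant under dilations of $S$. The expected number of self-avoiding paths with $k$ steps from the origin is $\mu^k$, so

$$\mu_c(S)\ge1. \tag{1}$$

**Critical Covered Volume:** For a convex body $S$, the fraction of space covered by the grains at density $\lambda_c(S)$ is

$$\phi_c(S)=1-\exp\{-2^{-d}\mu_c(S)\}. \tag{2}$$

Thus $\phi_c$ strictly decreases from dimension $d$ to $d+1$ exactly when the critical degree less than doubles.

## III. Critical Degree in Consecutive Dimensions

**Lemma 3.1.** Let $S\subset\mathbb R^d$ and $S'\subset\mathbb R^{d+1}$ be connection regions with $S\times[-h,h]\subset S'$ for some $h>0$. Then $\lambda_c(S')\le\lambda_c(S)/(2h)$.

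*Proof:* We explore an HPPP of density $\lambda'$ in $\mathbb R^d\times\mathbb R$. Start from $(x_0,w_0)=(0,0)$ and process the discovered points in the order of discovery. When $(x_j,w_j)$ is processed, reveal the Poisson points in

$$D_j\times[w_j-h,w_j+h],\qquad D_j=(x_j+S)\setminus\bigcup_{i<j}(x_i+S),$$

and append them to the list in the lexicographic order of their projections to $\mathbb R^d$. Each of these points is $S'$-adjacent to $(x_j,w_j)$.

The sets $D_j$ are disjoint, so no region is examined twice. Given the past, the projections of the new points therefore form a Poisson process with density $2h\lambda'$ on $D_j$. Hence $(x_j)$ has the law of the breadth-first exploration of the component of the origin for the region $S$ at density $2h\lambda'$. If $2h\lambda'>\lambda_c(S)$, this exploration is infinite with positive probability. ∎

**Theorem 3.1.** Let $1\le p<\infty$ and $s=1/p$. Then

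$$\mu_c(B_p^{d+1})\le\frac{\mu_c(B_p^d)}{\kappa_{d,p}},\qquad
\kappa_{d,p}=\frac{d^{ds}}{(d+1)^{(d+1)s}}\,\frac{\Gamma(1+(d+1)s)}{\Gamma(1+s)\Gamma(1+ds)}. \tag{3}$$

For $p=\infty$, the inequality holds with $\kappa_{d,\infty}=1$.

*Proof:* Apply Lemma 3.1 with $S=rB_p^d$ and $S'=B_p^{d+1}$, where $r^p=d/(d+1)$ and $h^p=1/(d+1)$. This gives (3) with the constant $2hr^d|B_p^d|/|B_p^{d+1}|$. That constant equals $\kappa_{d,p}$ because $|B_p^d|=(2\Gamma(1+s))^d/\Gamma(1+ds)$. For $p=\infty$, take $r=h=1$. ∎

**Corollary 3.1.** If $2\le p\le\infty$ and $2\le d\le14$, then $\mu_c(B_p^{d+1})<2\mu_c(B_p^d)$.

*Proof:* We may assume $p<\infty$. Let $\chi(x)=\log\Gamma(1+x)-x\log x$, so that

$$\log\kappa_{d,p}=\chi((d+1)s)-\chi(ds)-\chi(s).$$

The function $\chi$ is concave, since $\chi''(x)=\sum_{j\ge1}(x+j)^{-2}-1/x<0$. Hence $\kappa_{d,p}$ decreases in $d$. It also decreases in $s$, because

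$$\partial_s\log\kappa_{d,p}=d\,[\chi'((d+1)s)-\chi'(ds)]+[\chi'((d+1)s)-\chi'(s)]<0.$$

Consequently,

$$\kappa_{d,p}\ge\kappa_{14,2}=\frac{6435}{2048\sqrt{15}}\Big(\frac{14}{15}\Big)^7>0.5005. \qquad ∎$$

*Remark 3.1:* We have $\kappa_{15,2}<1/2$, and $\kappa_{d,2}$ decreases to $\sqrt{2/(\pi e)}\approx0.484$. Euclidean balls therefore require a different argument for $d\ge15$.

## IV. Critical Degree in Dimensions Sixteen and Above

Throughout this section, $S$ is any connection region in $\mathbb R^n$ with $n\ge16$. We show that a long random path can be added to $\Phi$ with a likelihood ratio whose second moment does not grow with the length of the path.

### A. The Planted Path

Let $t$ be the positive root of

$$\frac t2+\frac{t^3}{24}=1,\qquad\text{so that } t<1.6355. \tag{4}$$

We define a walk $X_0=0,X_1,X_2,\dots$ by concatenating independent, identically distributed *blocks* of steps in $S$. A block is one of the following.

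- A single step $u$ with $z(u)>0$, with density $t/v$.
- Three steps $(u_1,u_2,u_3)$ with $0<-z(u_2)<\min\{z(u_1),z(u_3)\}$, with density $(t/v)^3$.

For independent uniform points of $S$, the heights are symmetric and have no atoms. The two constraints thus have probabilities $1/2$ and $\frac18\cdot\frac13$, and (4) shows that the total mass is 1.

A step is an *ascent* or a *descent* according to the sign of its height. The *state* of a vertex is $\mathsf J$ (junction) at the endpoint of a block, $\mathsf P$ (peak) just before a descent, and $\mathsf V$ (valley) just after a descent. By construction,

$$z(X_j)>z(X_i)\quad\text{whenever } j\ge i+2. \tag{5}$$

Stop the walk after $N$ blocks and *shortcut* it: starting from the origin, repeatedly move to the vertex of largest index which is adjacent to the current one, until the final vertex is reached. Let $\Xi_N$ be the set of retained vertices other than the origin. Two retained vertices are adjacent if and only if they are consecutive in the shortcut path.

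Let $\rho_m$ be the density of the $m$-th factorial moment measure of $\Xi_N$, with $\rho_0=1$, and put

$$M_N=\sum_{m\ge0}\frac1{m!\,\lambda^m}\int\rho_m(x_1,\dots,x_m)^2\,\mathrm dx. \tag{6}$$

**Lemma 4.1.** If $\sup_NM_N<\infty$, then the network percolates at density $\lambda$.

*Proof:* See Appendix A. ∎

Expanding the square in (6) produces two walks which visit the same $m$ points. A *diagram* $D$ describes two walks from the origin which visit $m\ge0$ common points in the same order and stop at the last one. It specifies the numbers of steps and the states of all vertices. Its *weight* $W(D)$ is the product of

- a factor $1/\lambda$ for each common point other than the origin,
- a factor $t/v$ for each step of either walk, and
- the Lebesgue measure of the vertex positions which satisfy the block constraints among these steps.

The part of a diagram between two successive common points is a *link*. Suppose the two walks take $a$ and $b$ steps in a link. We call it a *common edge* if $a+b=2$, a *triangle* if $a+b=3$, and *long* if $a+b\ge4$. Let $\nu(D)$ be the number of indices $i$ for which links $i-1$ and $i+1$ are both long.

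**Lemma 4.2.** For every $N$, we have $M_N\le4\sum_D2^{\nu(D)}W(D)$.

*Proof:* See Appendix B. ∎

### B. Weights of the Links

Cut a diagram into triangles, long links and maximal runs of common edges. Discard every constraint which involves steps from two different pieces. The weight can only increase, and it now factorizes over the pieces.

We collect the weights in nonnegative $9\times9$ matrices, indexed by the pairs of states at the beginning and at the end of a piece:

- $R$ for runs of common edges, including the empty run;
- $E$ for a single common edge;
- $\Delta$ for triangles;
- $L$ for long links.

These matrices act on nonnegative functions $f$ of a state pair which are symmetric in the two walks. For such a function, define

$$\Theta(f)=f(\mathsf{JJ})+2f(\mathsf{JP})+f(\mathsf{PP})+\max\{f(\mathsf{JV})+f(\mathsf{PV}),\,f(\mathsf{VV})\}. \tag{7}$$

The functional $\Theta$ is monotone and subadditive. We write $\langle f_0,f_1,f_2\rangle$ for the function equal to $f_i$ on the pairs containing exactly $i$ peaks.

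Let

$$Y_k=\Big[\frac1k\Big(\frac k{k-1}\Big)^{k-1}\Big]^8,\qquad \gamma_k=\frac{t^kY_k}{k\mu}.$$

At $\mu=2$, the following strict inequalities hold (see Section VI):

$$\begin{gathered}
\alpha_1:=\frac{t^2}{2\mu}<0.6688,\qquad
\alpha_2:=\frac{t^4}{8\mu^2}<0.2236,\qquad
\alpha_3:=\frac{t^6}{24\mu^3}<0.0997,\\
\tau:=\frac{0.044\,t^3}{6\mu}<0.0161,\qquad
\sum_{k=4}^{18}\gamma_k<0.0206,\qquad
\varepsilon:=\frac3\mu\sum_{j\ge12}(j+1)Y_j<0.00035.
\end{gathered} \tag{8}$$

By continuity, we may fix a value $\mu<2$, independent of $n$ and $S$, for which (8) holds.

**Lemma 4.3.** For $f=\langle f_0,f_1,f_2\rangle$, we have $Rf(\mathsf{JP})=f_1$ and

$$\begin{aligned}
F:=Rf(\mathsf{JJ})&=\frac{(1+\alpha_2)f_0+\alpha_1(2f_1+f_2)}{1-\alpha_1-\alpha_3},\\
\Theta(Rf)&=(1+\alpha_1+\alpha_2)F+(2f_1+f_2)+(1+\alpha_1)(f_0+f_1),\\
\Theta(f)&=2f_0+3f_1+f_2,\qquad \Theta(Ef)=\alpha_1(3f_0+3f_1+f_2).
\end{aligned} \tag{9}$$

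*Proof:* A common edge of prescribed sign has weight $\alpha_1$. Two consecutive common edges of a three-step block have weight $\alpha_2$, and a whole common three-step block has weight $\alpha_3$.

No common edge leaves a pair with exactly one peak, since one walk must descend and the other must ascend. Thus $Rf(\mathsf{JP})=Rf(\mathsf{PV})=f_1$. Listing the runs which leave the other pairs gives

$$\begin{aligned}
F&=f_0+\alpha_1(F+2f_1+f_2)+\alpha_2f_0+\alpha_3F,\\
Rf(\mathsf{PP})&=f_2+\alpha_1f_0+\alpha_2F,\\
Rf(\mathsf{JV})&=f_0+\alpha_1(F+f_1),\qquad Rf(\mathsf{VV})=f_0+\alpha_1F.
\end{aligned}$$

Here $F$ is finite because $\alpha_1+\alpha_3<1$. In the same way, $Ef$ takes the values $\alpha_1(f_0+2f_1+f_2)$, $\alpha_1f_0$, $\alpha_1(f_0+f_1)$ and $\alpha_1f_0$ at $\mathsf{JJ}$, $\mathsf{PP}$, $\mathsf{JV}$ and $\mathsf{VV}$, and it vanishes on pairs with one peak. Substitution into (7) yields (9). ∎

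**Lemma 4.4.** There is a strictly positive function $g=\langle g_0,g_1,g_2\rangle$ with

$$g_0\le0.02165,\qquad g_1\le0.01135,\qquad 2g_1+g_2\le0.02375, \tag{10}$$

such that every nonnegative symmetric $f$ satisfies

$$\Delta f\le\big\langle\,2\tau\Theta(f),\ \tau\,(f(\mathsf{JJ})+f(\mathsf{JP})),\ 0\,\big\rangle, \tag{11}$$

$$Lf\le\Theta(f)\,g. \tag{12}$$

*Proof:* See Appendix C. ∎

### C. Upper Bound on the Critical Degree

**Theorem 4.1.** For every $n\ge16$ and every connection region $S\subset\mathbb R^n$, we have $1\le\mu_c(S)<2$.

*Proof:* The lower bound is (1). For the upper bound, by Lemmas 4.1 and 4.2 it suffices to show that $\sum_D2^{\nu(D)}W(D)<\infty$ at the value $\mu<2$ fixed above.

The matrix $G=R\sum_{j\ge0}(\Delta R)^j$ bounds the total weight of link sequences which contain no long link. In any diagram, $\nu(D)$ is at most the number of pairs of successive long links which are separated by at most one other link. Therefore, with $\widetilde G=G+I+E+\Delta$,

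$$\sum_D2^{\nu(D)}W(D)\le\sum_{r\ge0}\big(\widetilde G(L\widetilde G)^r\mathbf 1\big)(\mathsf{JJ}). \tag{13}$$

Let $\beta=g+\langle0.027,\,0.0062,\,0\rangle$. By (10), we have $\beta_0\le0.04865$, $\beta_1\le0.01755$ and $2\beta_1+\beta_2\le0.03615$. Then (8) and (9) give

$$R\beta(\mathsf{JJ})\le\frac{1.2236\cdot0.04865+0.6688\cdot0.03615}{0.2315}<0.3616,$$

$$\Theta(R\beta)\le1.8924\cdot0.3616+0.03615+1.6688\cdot0.0662<0.831.$$

By (11), $\Delta R\beta\le\langle0.027,\,0.0062,\,0\rangle$, that is, $g+\Delta R\beta\le\beta$. Iterating this inequality gives $\sum_j(\Delta R)^jg\le\beta$, and hence $Gg\le R\beta$.

From (9)–(11), we also obtain

$$\Theta(g)\le0.0784,\qquad\Theta(Eg)\le0.067,\qquad
\Theta(\Delta g)\le4\tau\cdot0.0784+3\tau\cdot0.033<0.0067.$$

It follows that

$$\Theta(\widetilde Gg)\le0.831+0.0784+0.067+0.0067<0.99.$$

By (12), $L\widetilde Gg\le0.99\,g$. Since $g$ is strictly positive and $\widetilde Gg$ is finite, the series in (13) converges. ∎

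*Remark 4.1:* The dependence of the threshold on the shape of the grain was studied by Jonasson [14]. Theorem 4.1 shows that for $n\ge16$, the critical degrees of any two connection regions differ by a factor less than 2.

## V. Critical Covered Volume

**Theorem 5.1.** For every $2\le p\le\infty$ and every $d\ge1$,

$$\phi_c(B_p^{d+1})<\phi_c(B_p^d).$$

Moreover, if $d\ge15$, then $\phi_c(S')<\phi_c(S)$ for all symmetric convex bodies $S\subset\mathbb R^d$ and $S'\subset\mathbb R^{d+1}$.

*Proof:* For $d=1$, we have $\phi_c(B_p^2)<1=\phi_c(B_p^1)$. For $2\le d\le14$, the claim follows from (2) and Corollary 3.1. For $d\ge15$, Theorem 4.1 and (1) give $\mu_c(S')<2\le2\mu_c(S)$, and (2) applies again. ∎

*Remark 5.1:* For cubes, Theorem 3.1 gives the stronger inequality $\mu_c(B_\infty^{d+1})\le\mu_c(B_\infty^d)$. The simulations in [4] suggest the same inequality for Euclidean balls. That stronger statement is not proved here.

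## VI. Numerical Results

The proofs use no simulation. This section evaluates the constants in (8) at $\mu=2$.

The bounds on $\alpha_1$, $\alpha_2$, $\alpha_3$ and $\tau$ follow directly from $t<1.6355$. Table II lists upper bounds on $\gamma_k$, whose sum is $0.020559$.

**Table II. Upper Bounds on $10^6\gamma_k$ at $\mu=2$**

| $k$ | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 | 16 | 17 | 18 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| Bound | 13601 | 3782 | 1396 | 635 | 338 | 204 | 135 | 98 | 76 | 62 | 53 | 48 | 45 | 43 | 43 |

Finally, $Y_j\le(e/j)^8$ and the convexity of $x^{-7}$ give

$$\varepsilon\le\frac32\cdot\frac{13}{12}\,e^8\sum_{j\ge12}j^{-7}\le\frac{13e^8}{8}\int_{11.5}^\infty x^{-7}\,\mathrm dx<0.00035.$$

## VII. Conclusion

We have shown that the critical covered volume of continuum percolation strictly decreases with the dimension for Euclidean balls, parallel cubes and all intermediate $\ell_p$ balls. The proof combines a coupling of consecutive dimensions with a shape-independent bound on the critical degree in dimensions 16 and above. It leaves open the $\ell_p$ balls with $p<2$ in dimensions $d\le14$, and the monotonicity of the critical degree of the Euclidean ball in all dimensions.

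## Appendix A: Proof of Lemma 4.1

Take $\Xi=\Xi_N$ independent of $\Phi$. It has at most $3N$ points, selected among the vertices of a walk with an absolutely continuous law. It therefore has Janossy densities $J(\cdot)$. Define

$$Z(\Phi)=\sum_{A\subset\Phi,\ A\text{ finite}}\lambda^{-|A|}J(A).$$

The multivariate Mecke formula [15] gives $\mathbb E[Z(\Phi)\psi(\Phi)]=\mathbb E[\psi(\Phi\cup\Xi)]$ for every measurable $\psi\ge0$.

Take $\psi=Z$, split each subset of $\Phi\cup\Xi$ into its parts in $\Xi$ and in $\Phi$, and apply the Mecke formula again. We obtain

$$\mathbb E[Z^2]=\mathbb E\sum_{A\subset\Xi}\lambda^{-|A|}\sum_{l\ge0}\frac1{l!}\int J(A\cup\{y_1,\dots,y_l\})\,\mathrm dy
=\mathbb E\sum_{A\subset\Xi}\lambda^{-|A|}\rho_{|A|}(A)=M_N.$$

Let $\mathcal A_H$ be the set of configurations in which the origin is connected to a point of height at least $H$. By the Cauchy–Schwarz inequality,

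$$\Pr\{\Phi\cup\Xi_N\in\mathcal A_H\}^2\le M_N\Pr\{\Phi\in\mathcal A_H\}.$$

The planted path ends at a height which is a sum of $N$ independent, identically distributed positive variables. The left side thus tends to 1 as $N\to\infty$. Hence $\Pr\{\Phi\in\mathcal A_H\}\ge1/\sup_NM_N$ for every $H$, and letting $H\to\infty$ proves the lemma. ∎

## Appendix B: Proof of Lemma 4.2

Call a tuple $(x_1,\dots,x_m)$ *valid* if

1. $x_i$ and $x_j$ are not adjacent whenever $|i-j|\ge2$, and
2. $z(x_i)<z(x_j)$ whenever $i<j$ and $x_i,x_j$ are not adjacent.

Any $m$ points of $\Xi_N$, listed in the order of the walk, form a valid tuple. Property 1 comes from the shortcut, and property 2 from (5).

In a valid tuple, the connected components of the adjacency graph are paths which occupy intervals of indices. Property 2 determines the order of the components. It also determines the direction of each component with at least three points, since the two ends of such a component are not adjacent. Hence a set with $\sigma$ two-point components has at most $2^\sigma$ valid orderings.

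Let $r_m(x_1,\dots,x_m)$ be the sum, over $0<i_1<\dots<i_m$, of the densities of $(X_{i_1},\dots,X_{i_m})$ for the infinite walk. Then $\rho_m$ is at most the sum of $r_m$ over the valid orderings of its arguments. By the Cauchy–Schwarz inequality,

$$M_N\le\sum_{m\ge0}\lambda^{-m}\int_{\text{valid}}2^{\sigma}\,r_m(x_1,\dots,x_m)^2\,\mathrm dx. \tag{14}$$

The density of the first $i$ steps of the walk, with prescribed states, is at most $(t/v)^i$ times the indicator of their constraints. Indeed, integrating out the rest of an unfinished block contributes a factor of at most $t/2$ or $t^2/8$, and both are less than 1. Expanding $r_m^2$ in (14) therefore gives an upper bound by a sum over diagrams, in which link $i$ runs from $x_{i-1}$ to $x_i$ and $x_0=0$.

Suppose that $\{x_{i-1},x_i\}$ is a two-point component with $3\le i\le m-1$. Then links $i-1$ and $i+1$ have non-adjacent endpoints. Both walks take at least two steps in each of these links, so both links are long. Thus $\sigma\le2+\nu(D)$. Substituting this bound and dropping the restriction to valid tuples proves the lemma. ∎

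## Appendix C: Proof of Lemma 4.4

We use two classical inequalities.

- *Sharp Young inequality* [16], [17]. For $k\ge2$ and functions $f_1,\dots,f_k$ on $\mathbb R^n$,

$$\sup|f_1*\dots*f_k|\le\Big[\frac1k\Big(\frac k{k-1}\Big)^{k-1}\Big]^{n/2}\prod_{i=1}^k\|f_i\|_{k/(k-1)}. \tag{15}$$

  For $n\ge16$, the constant is at most $Y_k$.

- *Riesz rearrangement inequality* [18]. Among sets $S$ of a given volume, a centered Euclidean ball maximizes $\iint1_S(x)1_S(y)1_S(x+y)\,\mathrm dx\,\mathrm dy$.

### 1) Closed polygons

Let $q_k=\Pr\{u_1+\dots+u_{k-1}\in S\}$, where the $u_i$ are independent and uniform in $S$. By (15), $q_k\le Y_k$.

By the Riesz inequality, $q_3$ is at most its value $T_n$ for the unit ball. Let $\omega(x)$, proportional to $(1-x^2)^{(n-1)/2}$, be the density of one coordinate of a uniform point of that ball. Then

$$T_n=\int_0^1nr^{n-1}\Big(2\int_{r/2}^1\omega\Big)\mathrm dr
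=2\int_{1/2}^1\omega+\int_0^1r^n\omega(r/2)\,\mathrm dr=3\int_{1/2}^1\omega,$$

where the last step uses the substitution $x=1-r^2/2$. Equivalently,

$$T_n=3\,\frac{\int_0^{\pi/3}\sin^n\theta\,\mathrm d\theta}{\int_0^\pi\sin^n\theta\,\mathrm d\theta}.$$

This ratio decreases in $n$, and $T_{16}\approx0.0439$. Hence $q_3<0.044$.

A link with $a+b=k\ge3$ steps is a closed polygon $y_0,\dots,y_{k-1}$ with all edges in $S$. Both walks start at $y_0$ and end at $y_a$. The first passes through $y_1,y_2,\dots$, and the second through $y_{k-1},y_{k-2},\dots$.

For fixed $y_0$, the closed polygons have total measure $v^{k-1}q_k$. The weight of the link is therefore $t^kq_k/\mu$ times the probability that a uniform closed polygon satisfies its constraints. Up to translation, the law of this polygon is invariant under cyclic shifts and reversal of the labels, and its heights are almost surely distinct.

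Let $p_k$ be the probability that the two lowest vertices are neighbors on the polygon. By (5), the initial state pair imposes the following conditions.

- With no peak, $y_0$ is the lowest vertex. This has probability $1/k$.
- With one peak, $y_0$ is second lowest and a specified neighbor is lowest. This has probability $p_k/(2k)$.
- With two peaks, we must have $a,b\ge2$, and $y_1,y_{k-1}$ are the two lowest vertices while $y_0$ is third lowest. This requires $k\ge4$ and has probability at most $(1-p_k)/k$.

Similarly, the terminal vertex $y_a$ satisfies one of the following.

- Both walks arrive by ascents. Then $y_a$ is the highest vertex, and each final state is $\mathsf J$ or $\mathsf P$.
- Exactly one walk arrives by a descent. Then $y_a$ is second highest and that walk comes from the highest vertex. It ends in $\mathsf V$, and the other ends in $\mathsf J$ or $\mathsf P$.
- Both walks arrive by descents. Then $k\ge4$, $y_a$ is third highest, its neighbors are the two highest vertices, and the final pair is $\mathsf{VV}$.

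For a given polygon, each of these cases allows at most one value of $a$, and the last two cases exclude each other. The states of the interior vertices are determined by the signs of the steps. Consequently, for a given polygon and initial pair, the sum of $f$ over all possible $a$ and final pairs is at most $\Theta(f)$.

### 2) Triangles

From a pair with no peak, the preceding count gives $\Delta f\le t^3q_3\Theta(f)/(3\mu)\le2\tau\Theta(f)$.

From a pair with one peak, (5) forces the walk at the peak to descend and then ascend, while the other walk makes a single ascent. The first walk ends in $\mathsf J$ and the second in $\mathsf J$ or $\mathsf P$. The required order of the three heights has probability $1/6$.

No triangle starts from $\mathsf{PP}$. This proves (11).

### 3) Long links with $k\le18$

By part 1, these links contribute to $Lf$ at most

$$\Theta(f)\sum_{k=4}^{18}\gamma_k\,\big\langle1,\ p_k/2,\ 1-p_k\big\rangle. \tag{16}$$

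### 4) Long links with $k\ge19$

Fix the initial and final state pairs. Between two descents of one walk there are at least two ascents. If the link contains $j$ ascents in total, then $k\le3j/2+2$, so that $j\ge12$.

Fix the states of all vertices. In blocks which are only partly contained in the link, keep only the sign constraints. Once the descents are fixed, the $i$-th ascent ranges freely over a subset of $S$ of volume $\theta_iv$. Here $\theta_i=1/2$, unless the ascent belongs to a complete three-step block with descent $u$. In that case $\theta_i=\Pr\{z(u')>-z(u)\}$, with $u'$ uniform in $S$.

Apply (15) to the $j$ ascents, which must close the polygon. The weight of the link is at most

$$\frac{t^kY_j}{\mu}\int\prod_{i=1}^j\theta_i^{1-1/j}
\le\frac{t^kY_j}{\mu}\cdot\frac1j\sum_{l=1}^j\int\frac1{\theta_l}\prod_{i=1}^j\theta_i
\le\frac{3t^kY_j}{\mu}\int\prod_{i=1}^j\theta_i, \tag{17}$$

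where each descent is integrated against $\mathrm du/v$. The first inequality in (17) is the arithmetic–geometric mean inequality. For the second, either $1/\theta_l=2$, or $\theta_l$ is distributed according to Lebesgue measure on $(0,1/2)$ and is shared by the two ascents of its block. In the latter case we use

$$\int_0^{1/2}\theta\,\mathrm d\theta=3\int_0^{1/2}\theta^2\,\mathrm d\theta.$$

The quantity $t^k\int\prod_i\theta_i$ factorizes over the two walks. Each complete block contributes its probability, $t/2$ or $t^3/24$, and each step of an incomplete block contributes $t/2<1$.

Consider one walk with given initial state, final state and number of ascents. Its incomplete blocks are then determined, as is the number of ascents in its complete blocks. The sum over the sequences of complete blocks is the probability that a renewal process hits this number, so it is at most 1.

There are $j+1$ ways to divide the ascents between the two walks. By (17), the links with $k\ge19$ contribute at most $\varepsilon$ to each entry of $L$. The sum of $f$ over the nine state pairs is at most $3\Theta(f)$, so these links contribute at most $3\varepsilon\Theta(f)$ to $Lf$.

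Combining this with (16), we obtain (12) with

$$g=\sum_{k=4}^{18}\gamma_k\langle1,\ p_k/2,\ 1-p_k\rangle+3\varepsilon\langle1,1,1\rangle.$$

The bounds (10) follow from (8) and $0\le p_k\le1$. ∎
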